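\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Hyperplanes meet the hypercube in every size\\ up to $2^k/k^{O(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melo and Winter conjectured that every positive integer up to $2^{k-1}$ is the number of vertices of a hypercube lying in some $k$-dimensional subspace. Groenland and Johnston disproved this. We show that the conjecture fails only by a polynomial factor: there is an absolute constant $C$ such that every positive integer up to $2^k/k^C$ occurs, already for a hyperplane in $\R^{k+1}$. This is best possible apart from the value of $C$. It follows that, in every positive codimension, both the number of intersection sizes and the first missing size are $2^{k-\Theta(\log k)}$.
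\end{abstract}

\section{Introduction}
How far can one count before reaching a number which is not the size of the intersection of $\H^n=\{0,1\}^n$ with a $k$-dimensional linear subspace of $\R^n$? Following Melo and Winter \cite{MW}, write $H(n,k)$ for the set of these sizes and $H(\infty,k)$ for its union over all $n\geq k$. Then $H(\infty,k)\subseteq[2^k]$, where $[N]=\{1,\dots,N\}$. Melo and Winter constructed all sizes up to $2^{k/2}$ and proposed that much more is true.

\begin{conjecture}[Melo and Winter \cite{MW}]
\label{conj:MW}
The set $H(\infty,k)$ contains $[2^{k-1}]$.
\end{conjecture}

Groenland and Johnston \cite{GJ} determined the top half of $H(\infty,k)$. For $k\geq 6$, the sizes above $2^{k-1}$ are the numbers $2^{k-1}+2^i$ with $0\leq i<k$, together with $35\cdot 2^{k-6}$. They also showed that for $k\geq 8$ there are only three sizes in $[\frac{15}{16}2^{k-1},2^{k-1}]$, so Conjecture \ref{conj:MW} is false. This leaves open how long the initial interval in $H(\infty,k)$ really is, and how many sizes there are in total.

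The best lower bounds that we know of for $|H(\infty,k)|$ come from graphs. The independent sets of a graph on $[k]$ are the points $x\in\H^k$ with $x_u+x_v\in\{0,1\}$ for each edge $uv$, so their number lies in $H(\infty,k)$. Kov\'acs and Nagy \cite{KN} showed that this number takes $2^{k-o(k)}$ different values for infinitely many $k$. Neve, Pokrovskiy and Shapiro \cite{NPS}, working with cliques, obtained $2^{k-O(\log^3k)}$ values. These bounds count distinct values, and the corresponding subspaces have one extra coordinate for each edge.

In Sections \ref{sec:small} and \ref{sec:construction} we prove our main result, which loses only a polynomial factor, gives a whole initial interval and needs just one extra coordinate.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. For every $k\geq2$ and every positive integer $t\leq 2^k/k^C$, there is a non-zero $a\in\Z^{k+1}$ with $\|a\|_1\leq k^C$ such that
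\[
\left|\{x\in\H^{k+1}:a\cdot x=0\}\right|=t.
\]
In particular, $t\in H(n,k)$ for every $n>k$.
\end{theorem}

To see that a polynomial loss is necessary, note that the large sizes found in \cite{GJ} have at most three ones in binary. A short argument in Section \ref{sec:large} extends this phenomenon to all sizes.

\begin{theorem}
\label{thm:digits}
If $t\in H(\infty,k)$, then the binary expansion of $t$ has at most $2(2^k/t)^9$ ones. Consequently $|H(\infty,k)|=O(2^k/k^{1/9})$.
\end{theorem}

Melo and Winter also asked for the least $k=k(t)$ with $t\in H(\infty,k)$. The two theorems answer this, for almost all $t$, up to the constant in the second-order term. All logarithms written $\log$ are to base $2$.

\begin{corollary}
\label{cor:main}
Uniformly over $k<n\leq\infty$, both $|H(n,k)|$ and the least positive integer outside $H(n,k)$ are $2^{k-\Theta(\log k)}$. Moreover, $k(t)\leq\log t+O(\log\log t)$ for all $t\geq 3$, and $k(t)=\log t+\Theta(\log\log t)$ for a set of integers $t$ of density one.
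\end{corollary}

The last assertion uses the fact that almost every $t$ has at least $\frac14\log t$ ones in binary. We do not determine the optimal exponent in Theorem \ref{thm:main}; see Section \ref{sec:conclusion}.

As in \cite{KN}, we prescribe the binary digits of $t$ in several ranges and then add the resulting constructions together. The new ingredient is Proposition \ref{prop:window}, which controls the digits of $t/2^{\lfloor\log t\rfloor+1}$ from position $d^{4/5}$ to position $d/\log^4d$ at a cost of only $O(\log d)$ dimensions. These costs form a geometric series. The proposition is proved using polynomials with small coefficients and a zero of high order at $1$.

\section{Framework and notation}
\label{sec:framework}
Except in Section \ref{sec:large}, we describe subspaces by equations. All variables of an equation take values in $\{0,1\}$, and all implied constants are absolute.

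\begin{definition}
A \textbf{system} $\A$ is a finite list of equations $a\cdot x=b$, with $a\in\Z^N$ and $b\in\Z$, in $N$ variables. Its \textbf{density} $p(\A)$ is its number of solutions in $\H^N$ divided by $2^N$. The \textbf{weight} of an equation is $1+\|a\|_1$, and the weight of a system is the product of the weights of its equations.
\end{definition}

Adding a variable which occurs in no equation changes neither density nor weight. A \textbf{$b$-bit number} is an expression $\sum_{i<b}2^iu_i$ in $b$ new variables $u_i$.

\begin{observation}
\label{obs:multiply}
If $U,V$ are $b$-bit numbers and $0\leq D\leq 2^b$ is an integer, then $U+V+1=D$ has exactly $D$ solutions.
\end{observation}

We first recall the standard way of merging equations. The link between a single equation and $H(k+1,k)$ was noted in \cite{MW}.

\begin{lemma}
\label{lem:merge}
A system of weight $w$ has the same solutions as a single equation of weight at most $w$. If the system has $t\geq1$ solutions and at most $k$ variables, then there is a non-zero $a\in\Z^{k+1}$ with $\|a\|_1\leq(k+2)w$ such that $a\cdot x=0$ has exactly $t$ solutions in $\H^{k+1}$.
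\end{lemma}
\begin{proof}
If there is no solution, use $0=1$. Otherwise, consider two of the equations, $a_1\cdot x=b_1$ and $a_2\cdot x=b_2$, of weights $w_1$ and $w_2$. Since the first has a solution, $|a_1\cdot x-b_1|<w_1$ for all $x$. The pair is therefore equivalent to
\[
(a_1\cdot x-b_1)+w_1(a_2\cdot x-b_2)=0,
\]
which has weight at most $w_1w_2$. Repeating this proves the first claim.

For the second, add variables until there are $k+1$, together with an equation saying that the new variables sum to zero, and merge. Replacing some $x_i$ by $1-x_i$ moves one of the solutions to the origin. The resulting vector $a$ is non-zero because not every point is a solution.
\end{proof}

The next lemma explains why we keep track of weights: systems can be added at a price depending only on their weights.

\begin{lemma}
\label{lem:sum}
Let $\A_1,\dots,\A_h$ be systems with at most $N$ variables each and with weights $w_1,\dots,w_h$. Put $K=\sum_i(1+\log w_i)$. There is a system with $N+O(K)$ variables, weight $2^{O(K)}$ and exactly $2^N\sum_ip(\A_i)$ solutions.
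\end{lemma}
\begin{proof}
Discard any systems without solutions. By Lemma \ref{lem:merge}, we may write $\A_i$ as $g_i(x)=b_i$, where $x\in\H^N$ is common to all the systems and $g_i$ is an affine function with values in $\{0,\dots,w_i-1\}$. Let $c_i=1+\lceil\log w_i\rceil$. For each $i$ introduce a variable $\sigma_i$ and $c_i$-bit numbers $U_i,V_i$. Let $\delta_i$ be the number of positions in which the digits of $U_i$ and $b_i$ differ; this is an affine function of the digits of $U_i$. Impose
\[
\sum_i\sigma_i=1,\qquad U_i=g_i(x),\qquad \delta_i+V_i=c_i(1-\sigma_i)\qquad(i\in[h]).
\]
Given $x$, each $U_i$ is determined. If $\sigma_i=0$, there is exactly one choice of $V_i$. If $\sigma_i=1$, there is one choice when $g_i(x)=b_i$ and none otherwise. The solutions thus correspond to the pairs $(x,i)$ with $g_i(x)=b_i$. There are $\sum_i(2c_i+1)$ new variables, and the weight is at most $(h+1)\prod_i2^{O(c_i)}$.
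\end{proof}

\section{Large intersection sizes}
\label{sec:large}
Here we use the parametrisation from \cite{MW}: every $t\in H(\infty,k)$ is the number of $x\in\H^k$ satisfying a finite list of \textbf{conditions} $L_i(x)\in\{0,1\}$, where the $L_i$ are real linear forms. As in \cite{GJ}, the main tool is a Littlewood--Offord bound. By a theorem of Erd\H{o}s \cite{Erdos}, a linear form with $s$ non-zero coefficients, evaluated at a uniformly random point of the hypercube, lies in a given two-element set with probability at most
\begin{equation}
\label{eq:LO}
2^{-s}\binom{s+1}{\lfloor (s+1)/2\rfloor}\leq s^{-1/4}\qquad(s\geq2).
\end{equation}
The inequality can be checked directly for $s\leq6$, and for $s\geq7$ the left side is at most $1.6/\sqrt s$. Writing a solution count as a short sum of powers of two by conditioning on a small set of variables is an idea also used by Akmal and Williams \cite{AW}.

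\begin{proof}[Proof of Theorem \ref{thm:digits}]
Let $p=t/2^k$. Start with $K=\emptyset$ and, while some condition involves at least two variables outside $K$, add those variables to $K$. Suppose that the steps add $s_1,s_2,\dots\geq2$ variables. Revealing the variables in this order and applying \eqref{eq:LO} gives $p\leq\prod_js_j^{-1/4}$, so $|K|=\sum_js_j\leq\prod_js_j\leq p^{-4}$.

Every condition not supported in $K$ now reads $\alpha x_u+\lambda(x_K)\in\{0,1\}$, with $u\notin K$ and $\alpha\neq0$. Choose a maximal family of such conditions
\[
\alpha_ix_{u_i}+\lambda_i(x_K)\in\{0,1\}\qquad(i\in[h])
\]
in which the $u_i$ are distinct and the forms $\lambda_i$ are linearly independent. Given $x_K$, these conditions are independent, and the $i$th holds with probability at most $1/2$ unless $\lambda_i(x_K)=(1-\alpha_i)/2$. Any $j$ of these equalities hold simultaneously with probability at most $2^{-j}$. Hence
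\[
p\leq\E\prod_{i=1}^h\frac{1+\mathbf 1[\lambda_i(x_K)=(1-\alpha_i)/2]}{2}\leq2^{-h}\sum_{j=0}^h\binom hj2^{-j}=\left(\frac34\right)^h.
\]
In particular, $4^h\leq p^{-5}$ and $h\leq p^{-4}$.

Put $K'=K\cup\{u_1,\dots,u_h\}$, and fix values on $K'$ satisfying all conditions supported in $K'$. Each remaining condition restricts a single variable outside $K'$ and, by maximality, its form $\lambda$ is in the span of $\lambda_1,\dots,\lambda_h$. The number of extensions to a solution is therefore zero or a power of two, and depends only on the values $\lambda_i(x_K)\in\{0,1,-\alpha_i,1-\alpha_i\}$. So $t$ is a sum of at most $4^h$ terms $c2^j$ with $0\leq c\leq2^{|K'|}$. The number of ones in binary is subadditive, so $t$ has at most $4^h\max\{1,|K'|\}\leq2p^{-9}$ ones.

Finally, a size $t\geq2^k(8/k)^{1/9}$ has at most $k/4$ ones, and there are only $O(2^{0.82k})$ such integers in $[2^k]$.
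\end{proof}

\section{Small intersection sizes}
\label{sec:small}
By Lemma \ref{lem:sum}, our task is to write a given fraction $t/2^N$ as a sum of densities of systems whose weights have polynomially bounded product. We use two constructions. The first controls a short range of digits, but it controls the last digit exactly.

\begin{lemma}
\label{lem:table}
For every sufficiently large integer $v$ and every real $0\leq\rho\leq2^{-2v/\log v}$, there is a system with $v$ variables, weight $v^{O(1)}$ and density $2^{-v}\lfloor2^v\rho\rfloor$.
\end{lemma}
\begin{proof}
Let $M=\lceil v-2v/\log v\rceil$ and $T=\lfloor2^v\rho\rfloor\leq2^M$. We may assume $T\geq1$. Take the largest binomial coefficient $\binom Mj$ not exceeding $\max\{1,T/M\}$, and let $c=\lfloor T/\binom Mj\rfloor$. Consecutive binomial coefficients differ by a factor of at most $M$, and the central one is at least $2^M/(M+1)$, so $1\leq c\leq M^2$. The remainder $T-c\binom Mj$ is less than $T/M$. Repeating gives
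\[
T=\sum_{i=1}^hc_i\binom M{j_i},\qquad 1\leq c_i\leq M^2,\qquad h\leq\lceil M/\log M\rceil.
\]
Take variables $x_1,\dots,x_M,y_1,\dots,y_h$ and $\lceil2\log M\rceil$-bit numbers $U,V$. By Observation \ref{obs:multiply}, the system
\[
\sum_iy_i=1,\qquad\sum_ix_i=\sum_ij_iy_i,\qquad U+V+1=\sum_ic_iy_i
\]
has $T$ solutions. It has at most $M+v/\log v+O(\log v)\leq v$ variables. Add variables until there are $v$, and force the new ones to be zero with one more equation.
\end{proof}

The second construction controls a much longer range, after an offset which does not depend on the digits we want.

\begin{proposition}
\label{prop:window}
For every sufficiently large integer $d$ there is $\beta_d\in[0,1/d]$ with the following property. For every real $0\leq\rho\leq2^{-d^{4/5}}$, there is a system $\A$ with at most $27d$ variables and weight $d^{O(1)}$ such that
\[
0\leq\beta_d+\rho-p(\A)\leq2^{-d/\log^4d}.
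\]
\end{proposition}

We prove this in the next section, and first deduce the main result from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a large constant integer $D$. Suppose that $t$ is sufficiently large, and let $N=\lfloor\log t\rfloor+1$, so that $1/2\leq t/2^N<1$. Define
\[
d_1=\lfloor N/27\rfloor,\qquad d_{i+1}=\lceil d_i^{5/6}\rceil,
\]
stopping at the first term $d_g\leq D$. All the terms are at least $D^{5/6}$. As $D$ is large,
\[
\frac{d_{i+1}}{\log^4d_{i+1}}\geq d_i^{4/5}\quad(i<g),\qquad\sum_{i=1}^g\log d_i\leq7\log N,\qquad\sum_{i=1}^g\beta_{d_i}\leq\frac12.
\]
Start with the remainder $\rho=t/2^N-\sum_i\beta_{d_i}\in[0,1)$. We reduce it in three stages, using systems with at most $N$ variables.
\begin{itemize}
\item The equation $x_1+\dots+x_i=0$ has density $2^{-i}$. Subtracting at most $D$ such densities, with $i\leq D$, leaves $0\leq\rho\leq2^{-D}\leq2^{-d_g^{4/5}}$.
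\item For $d=d_g,d_{g-1},\dots,d_1$ in turn, apply Proposition \ref{prop:window} and replace $\rho$ by $\beta_d+\rho-p(\A)$. Each new remainder is small enough for the next application. At the end all the offsets have been added back, and $0\leq\rho\leq2^{-N/(28\log^4N)}$.
\item Let $v_i=\lfloor N/(\log N)^{i/2}\rfloor$. For $v=v_8,v_7,\dots,v_0$ in turn, apply Lemma \ref{lem:table} and subtract the density obtained, leaving $0\leq\rho<2^{-v}$. This is possible because $2v_8/\log v_8\leq N/(28\log^4N)$ and $2v_i/\log v_i\leq v_{i+1}$ for $i<8$.
\end{itemize}
The final remainder is $t/2^N$ minus the sum of all the chosen densities. It is a multiple of $2^{-N}$ and lies in $[0,2^{-N})$, so it is zero. For the chosen systems, the quantity $K$ in Lemma \ref{lem:sum} is $O(\log N+\sum_i\log d_i)=O(\log N)$. We obtain a system with exactly $t$ solutions, $N+O(\log N)$ variables and weight $N^{O(1)}$.

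If $t\leq2^k/k^C$ and $C$ is large enough, this system has at most $k$ variables, and Lemma \ref{lem:merge} gives the required vector. For the boundedly many smaller values of $t$, use the system $x_1+\dots+x_t=1$ instead. It has at most $k$ variables when $C$ is large, because $2^k\geq k^C$ forces $k\geq C$. Finally, appending zero coordinates shows that $H(k+1,k)\subseteq H(n,k)$ for $n>k$.
\end{proof}

\section{The main construction}
\label{sec:construction}
We now prove Proposition \ref{prop:window}. The system will depend on an integer polynomial $E(z)$ with small coefficients. Its density will be an affine function of the first $m$ Taylor coefficients of $E$ at $z=1$, where $m$ is roughly $\sqrt d$, and successive Taylor coefficients will matter exponentially less. We shall be able to use about $m/\log d$ of them, each controlling a number of digits proportional to $m$.

Throughout this section $d$ is sufficiently large, and $\|\cdot\|$ denotes the sum of the absolute values of the coefficients of a polynomial. This norm is submultiplicative.

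We begin with the pigeonhole argument of Bloch and P\'olya \cite{BP}. Let $m_0=\lceil\sqrt d/\log d\rceil$. For a polynomial of degree less than $d$ with coefficients in $\{0,1\}$, the coefficient of $(z-1)^i$ is an integer between $0$ and $\binom d{i+1}$. The coefficients with $i<m_0$ therefore take at most $d^{m_0(m_0+1)}<2^d$ values jointly. Subtracting two polynomials for which they agree gives a non-zero polynomial $S$ of degree less than $d$, with coefficients in $\{-1,0,1\}$, which vanishes to some exact order $m\geq m_0$ at $1$.

Borwein, Erd\'elyi and K\'os \cite{BEK} proved that a polynomial $\sum_{i=0}^da_iz^i$ with $|a_0|=1$ and all $|a_i|\leq1$ vanishes to order at most $\frac{16}7\sqrt d+4$ at $1$. Applying this to $S$ divided by a power of $z$, we have
\[
\sqrt d/\log d\leq m\leq3\sqrt d.
\]
Fix $S$, and set
\[
s=\left\lfloor\frac m{3\log d}\right\rfloor,\qquad r=26d,\qquad b=\lceil2\log r\rceil.
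\]
The first lemma shows that, modulo $(z-1)^m$, a polynomial with small coefficients can imitate one with exponentially large coefficients.

\begin{lemma}
\label{lem:round}
Let $v_1,\dots,v_s$ be integers with $|v_h|\leq2^m$. There is $E\in\Z[z]$ of degree less than $r$, with all coefficients at most $2d$ in absolute value, such that
\[
E\equiv\sum_{h=1}^sv_h\frac{S}{(z-1)^h}\pmod{(z-1)^m}.
\]
\end{lemma}
\begin{proof}
Let $\Phi=S/(z-1)^m$. Expanding $(1-z)^{-m}$ shows that the coefficient of $z^i$ in $\Phi$ is at most $\binom{i+m}m$ in absolute value. As $\deg\Phi<d-m$, we get
\[
\|\Phi\|\leq\binom d{m+1}\leq d\left(\frac{ed}m\right)^m.
\]
Let $\ell=\lceil24d/m\rceil$, $G=(1+z+\dots+z^{\ell-1})/\ell$ and $A=G^m$. Then $\|G\|=1$ and $\|(z-1)G\|=2/\ell$, so for $h\in[s]$,
\[
\left\|\frac{SA}{(z-1)^h}\right\|=\left\|\Phi\cdot((z-1)G)^{m-h}G^h\right\|\leq d\left(\frac{2ed}{m\ell}\right)^m\ell^h\leq d\,4^{-m}\ell^h.
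\]
The polynomial $A$ is a convex combination of monomials of degree at most $25d$. On the disc $|z-1|\leq1/(75d)$ we thus have $|A(z)-1|\leq e^{1/3}-1<1/2$. By Cauchy's estimate, the coefficient of $(z-1)^i$ in $1/A$ is at most $2(75d)^i$ in absolute value. If $T_h$ is the sum of the terms of this Taylor series with $i<h$, then $\|T_h\|\leq\sum_{i<h}2(150d)^i\leq(150d)^h$. Hence $E_h=SAT_h/(z-1)^h$ has degree less than $r$ and satisfies
\[
\|E_h\|\leq d\,4^{-m}(150d\ell)^h\leq4^{-m}d^{3h}\leq2^{-m}.
\]
Since $(z-1)^h$ divides $AT_h-1$, there is a real polynomial $R$ with
\[
\sum_hv_hE_h=\sum_hv_h\frac S{(z-1)^h}+SR.
\]
The left side has norm at most $s$, and $\deg(SR)<r$. Obtain $E$ from the right side by rounding each coefficient of $R$ down to an integer. This changes each coefficient of the right side by at most $\|S\|\leq d$. So $E$ is an integer polynomial with coefficients at most $s+d\leq2d$ in absolute value, and the congruence holds because $(z-1)^m$ divides $S$.
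\end{proof}

Next we realise the polynomials $\binom Xj$, for all $j<m$ at once, as solution counts. It is essential that the number of equations is bounded.

\begin{lemma}
\label{lem:select}
There is a system of six equations in $O(m^{3/2}\log d)$ variables, and there are linear forms $J,Z$ in these variables, such that the following holds. For all integers $0\leq j<m$ and $0\leq X<2^b$, exactly $\binom Xj$ solutions satisfy $J=j$ and $Z=X$. All the coefficients are integers of size $d^{O(1)}$.
\end{lemma}
\begin{proof}
Let $q=\lceil\sqrt m\rceil$. Consider disjoint, possibly empty, blocks of variables $\B_0,\dots,\B_{q-1}$, and let $\sigma_i$ be the sum of the variables in $\B_i$. Add a variable $y_{l,u}$ for each $0\leq l<q$ and $0\leq u\leq|\B_l|$, and impose
\begin{gather*}
\sum_{l,u}y_{l,u}=1,\qquad
\sum_i\sigma_i=\sum_{l,u}y_{l,u}\Big(u+\sum_{i<l}|\B_i|\Big),\\
\sum_ii\sigma_i=\sum_{l,u}y_{l,u}\Big(lu+\sum_{i<l}i|\B_i|\Big).
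\end{gather*}
Suppose that $y_{l,u}=1$. Subtracting $l$ times the second equation from the third gives
\[
\sum_i(i-l)\sigma_i=\sum_{i<l}(i-l)|\B_i|.
\]
The right side is the least possible value of the left side. So this holds exactly when all variables in blocks before $\B_l$ are $1$ and all those in blocks after $\B_l$ are $0$. The second equation then says $\sigma_l=u$. The solutions therefore correspond to a choice of $l$ together with an arbitrary assignment to $\B_l$.

The selected index is the linear form $\sum_{l,u}ly_{l,u}$. If each block consists of $b$-bit numbers, then the sum of the numbers in the selected block is also given by a linear form. It equals the sum of the numbers in all the blocks minus
\[
\sum_{l,u}y_{l,u}(2^b-1)\sum_{i<l}|\B_i|/b.
\]

Take two copies of this construction on disjoint variables. In the first, $\B_l$ consists of $l+1$ numbers, and in the second it consists of $ql$ numbers. This uses $O(q^3b)$ variables. If the selected indices are $l_1$ and $l_2$, put $J=l_1+ql_2$, and let $Z$ be $J$ plus the sum of the numbers in the two selected blocks. The condition $J=j$ determines $l_1$ and $l_2$, and the selected blocks then contain $j+1$ numbers. As $X<2^b$, there are $\binom Xj$ ways for these to sum to $X-j$.
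\end{proof}

We shall give the polynomials $\binom Xj$ multiplicities which decrease by a factor of about $2^B$ at each step. The rate $B$ is chosen so that one Taylor coefficient of $S$ dominates. Write
\[
S=\sum_{i}\alpha_i(z-1)^i.
\]
The $\alpha_i$ are integers with $|\alpha_i|\leq d^{i+1}$. They vanish for $i<m$, and $\alpha_m\neq0$.

\begin{lemma}
\label{lem:dominant}
There are a real $B\in[m/4,m/3]$ and an integer $m\leq\mu\leq m+5\log d$ such that, for all $i$,
\[
|\alpha_i|2^{-Bi}\leq2^{-\sqrt m\,|i-\mu|}\,|\alpha_\mu|2^{-B\mu}.
\]
\end{lemma}
\begin{proof}
Let $\tau\in[m/4,m/3]$. If $i$ maximises $|\alpha_i|2^{-\tau i}$, then comparison with $i=m$ gives $\tau(i-m)\leq(i+1)\log d$, and hence $m\leq i\leq m+5\log d$. The convex function $\tau\mapsto\max_i(\log|\alpha_i|-\tau i)$ thus has at most $5\log d+1$ linear pieces on this interval. One piece has length at least $2\sqrt m$. Let $B$ be its midpoint and $\mu$ the corresponding index. The inequality for $i>\mu$ follows from the maximality of $\mu$ at $\tau=B-\sqrt m$, and for $i<\mu$ from its maximality at $\tau=B+\sqrt m$.
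\end{proof}

Fix $B$ and $\mu$. Put $M=\lceil Bs+2m\log m\rceil$, so that $M=o(d)$. For $m-s\leq j<m$, let
\[
\omega_j=\frac{m!}{j!}\,\pi^j\,2^{B(m-j)}.
\]
Then $1\leq\omega_j\leq m!\,\pi^m2^{Bs}\leq2^M/(M+1)$, so we can choose a binomial coefficient $W_j=\binom M{u_j}$ with
\[
\omega_j\leq W_j\leq M\omega_j.
\]
Set $W_j=0$ for all other $j$.

We can now define the system $\A_E$ for an integer polynomial $E=\sum_{i<r}c_iz^i$ with all $|c_i|\leq2d$. Start with the system of Lemma \ref{lem:select}. Add variables $x_0,\dots,x_{r-1}$, variables $\eta_1,\dots,\eta_M$, a variable $\xi_j$ for each $m-s\leq j<m$, and $b$-bit numbers $U,V$. Add the five equations
\begin{gather*}
\sum_j\xi_j=1,\qquad J=\sum_jj\xi_j,\qquad\sum_i\eta_i=\sum_ju_j\xi_j,\\
Z=\sum_iix_i,\qquad U+V+1=2dr+\sum_ic_i(2x_i-1).
\end{gather*}
The number of variables is $r+M+P\leq27d$, where $P=O(m^{3/2}\log d)$ does not depend on $E$. There are eleven equations, with coefficients of size $d^{O(1)}$, so the weight is $d^{O(1)}$.

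Write $X=\sum_iix_i$. We have $0\leq X<2^b$, and the right side of the last equation lies between $0$ and $4dr\leq2^b$. By Lemma \ref{lem:select} and Observation \ref{obs:multiply}, a given $x\in\H^r$ extends to exactly
\[
\Big(2dr+\sum_ic_i(2x_i-1)\Big)\sum_jW_j\binom Xj
\]
solutions. Averaging over a uniformly random $x$ gives
\begin{equation}
\label{eq:density}
p(\A_E)=p(\A_0)+2^{-M-P}\Lambda(E),
\end{equation}
where
\[
\Lambda(E)=\sum_ic_i\,\E\Big[(2x_i-1)\sum_jW_j\binom Xj\Big].
\]
This formula defines a linear functional $\Lambda$ on all real polynomials of degree less than $r$. We take $\beta_d=p(\A_0)$. The equation $\sum_j\xi_j=1$ alone shows that $\beta_d\leq s2^{-s}\leq1/d$.

\begin{lemma}
\label{lem:functional}
There are reals $f_0,\dots,f_{m-1}$ such that $\Lambda(E)=\sum_{l<m}f_l\varepsilon_l$ for every polynomial $E=\sum_l\varepsilon_l(z-1)^l$ of degree less than $r$. For $m-s\leq l<m$,
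\[
|f_l|\leq2M\,m!\,2^{B(m-l)},\qquad\text{and}\qquad|f_l|\geq m!\,2^{B(m-l)}\ \text{ if $l$ is odd}.
\]
\end{lemma}
\begin{proof}
Write $\tanh(u/2)=\sum_a\theta_au^a$. The partial fraction expansion
\[
\tanh(u/2)=\sum_{n=1,3,5,\dots}\frac{4u}{u^2+n^2\pi^2}
\]
shows that $\theta_a=0$ for even $a$, and that $4\pi^{-a-1}\leq|\theta_a|\leq5\pi^{-a-1}$ for odd $a$. Let
\[
Q(\zeta)=\E(1+\zeta)^X=\prod_{i<r}\frac{1+(1+\zeta)^i}2.
\]
As power series in $\zeta$,
\[
\E\left[(2x_i-1)(1+\zeta)^X\right]=Q(\zeta)\,\frac{(1+\zeta)^i-1}{(1+\zeta)^i+1}=Q(\zeta)\sum_a\theta_ai^a\ln^a(1+\zeta).
\]
Let $\kappa_{a,j}$ be the coefficient of $\zeta^j$ in $Q(\zeta)\ln^a(1+\zeta)$. It is $0$ for $j<a$ and $1$ for $j=a$. Comparing coefficients,
\[
\E\Big[(2x_i-1)\binom Xj\Big]=\sum_{a\leq j}\theta_a\kappa_{a,j}\,i^a.
\]
Now $i^a=\sum_{l\leq a}l!\stir al\binom il$, where $\stir al$ is a Stirling number of the second kind, and $\sum_ic_i\binom il=\varepsilon_l$. The first claim follows, with
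\[
f_l=l!\sum_{\substack{a,j\\ l\leq a\leq j<m}}\stir al\theta_a\kappa_{a,j}W_j.
\]

Suppose that $m-s\leq l<m$. The term $a=j=l$ is $l!\,\theta_lW_l$. It vanishes for even $l$. For odd $l$, its absolute value is between $4/\pi$ and $5M/\pi$ times
\[
l!\,\pi^{-l}\omega_l=m!\,2^{B(m-l)}.
\]
It remains to show that the other terms contribute $o(m!\,2^{B(m-l)})$.

On the circle $|\zeta|=r^{-2}$ we have $|Q(\zeta)|\leq(1+r^{-2})^{r^2/2}\leq e^{1/2}$ and $|\ln(1+\zeta)/\zeta|^a\leq(1+r^{-2})^m\leq e^{1/2}$. Cauchy's estimate gives $|\kappa_{a,j}|\leq3r^{2(j-a)}$. A partition of $[a]$ into $l$ parts is determined by $a-l$ pairs of elements, so $\stir al\leq r^{2(a-l)}$. Also $|\theta_a|\leq2\pi^{-l}$ and $W_j\leq M\omega_l(\pi2^{-B})^{j-l}$. There are at most $m$ values of $a$ for each $j$, so the terms with $j>l$ contribute at most
\[
6mM\cdot l!\,\pi^{-l}\omega_l\sum_{i\geq1}\left(\pi r^22^{-B}\right)^i.
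\]
This is $o(m!\,2^{B(m-l)})$, since $B\geq\sqrt d/(4\log d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:window}]
For $h\in[s]$ define
\[
\gamma_h=\Lambda\left(\frac S{(z-1)^h}\right)=\sum_{l=m-h}^{m-1}f_l\alpha_{l+h},
\]
and put $\Gamma=m!\,|\alpha_\mu|2^{B(m-\mu)}$. Lemma \ref{lem:dominant} with $i=m$ shows that $\Gamma\geq1$. By Lemmas \ref{lem:dominant} and \ref{lem:functional},
\[
|f_l\alpha_{l+h}|\leq2M\,\Gamma2^{Bh}\,2^{-\sqrt m\,|l+h-\mu|}.
\]
Call $h$ \textbf{good} if $\mu-m<h\leq s$ and $\mu-h$ is odd. For good $h$, the index $l=\mu-h$ occurs in the sum defining $\gamma_h$, and its term has absolute value at least $\Gamma2^{Bh}$. The other terms total at most $8M2^{-\sqrt m}\,\Gamma2^{Bh}=o(\Gamma2^{Bh})$. Hence
\begin{equation}
\label{eq:gamma}
\tfrac12\Gamma2^{Bh}\leq|\gamma_h|\leq3M\,\Gamma2^{Bh}\qquad\text{for good $h$}.
\end{equation}
The good indices are $h_0,h_0+2,\dots,h_1$, where $h_0\leq\mu-m+2$ and $h_1\geq s-1$. For consecutive good indices, \eqref{eq:gamma} and $B\leq m/3$ give
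\begin{equation}
\label{eq:ratio}
|\gamma_{h+2}|\leq6M2^{2B}|\gamma_h|\leq2^m|\gamma_h|.
\end{equation}

We estimate the two ends of this sequence. Since $M+P-B(s-1)=O(m^{3/2}\log d)=O(d^{3/4}\log d)$,
\begin{equation}
\label{eq:top}
2^{-M-P}|\gamma_{h_1}|\geq2^{B(s-1)-M-P-1}\geq2^{-d^{4/5}}.
\end{equation}
Since $M\geq Bs\geq m^2/(13\log d)\geq d/(13\log^3d)$,
\begin{equation}
\label{eq:bottom}
2^{-M-P}|\gamma_{h_0}|\leq3M\,m!\,d^{\mu+1}\,2^{2B-M}=2^{O(\sqrt d\log d)-M}\leq2^{-d/\log^4d}.
\end{equation}

Now let $0\leq\rho\leq2^{-d^{4/5}}$. By \eqref{eq:top}, $2^{M+P}\rho\leq|\gamma_{h_1}|$. From this number subtract the largest integer multiple of $|\gamma_{h_1}|$ that leaves a non-negative remainder. Do the same with $|\gamma_{h_1-2}|$, and so on down to $|\gamma_{h_0}|$. By \eqref{eq:ratio}, every multiplier is at most $2^m$. Taking signs into account, and setting $v_h=0$ when $h$ is not good, we obtain integers $v_1,\dots,v_s$ with $|v_h|\leq2^m$ and
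\[
0\leq2^{M+P}\rho-\sum_hv_h\gamma_h<|\gamma_{h_0}|.
\]
Let $E$ be the polynomial given by Lemma \ref{lem:round}. By Lemma \ref{lem:functional}, $\Lambda$ depends only on the residue modulo $(z-1)^m$, so $\Lambda(E)=\sum_hv_h\gamma_h$. Equations \eqref{eq:density} and \eqref{eq:bottom} now give
\[
0\leq\beta_d+\rho-p(\A_E)\leq2^{-d/\log^4d},
\]
as required.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
We have shown that the first missing intersection size is $2^k/k^{\Theta(1)}$, whether one allows only hyperplanes or subspaces of any codimension. The exponent remains open. The constant $C$ given by our proof is large, and we have not tried to optimise it or the exponent $1/9$ in Theorem \ref{thm:digits}.

There is a natural guess for how far Theorem \ref{thm:main} extends. An equation in $k+1$ variables with typical integer coefficients of order $k$ has about $2^k/k^{3/2}$ solutions when its right side is near the mean. There are far more than $2^k$ such equations, and we see no reason for their solution counts to avoid any value. This is only a heuristic, but it suggests the following.

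\begin{conjecture}
There is a constant $c>0$ such that $H(k+1,k)$ contains every positive integer up to $c\,2^k/k^{3/2}$.
\end{conjecture}

Our construction cannot reach this bound. It relies on the solution count being exactly polynomial in $X=\sum_iix_i$ over the whole range of $X$, which has order $k^2$, whereas the standard deviation of $X$ has order only $k^{3/2}$.

\begin{thebibliography}{9}

\bibitem{AW}
S.~Akmal and R.~Williams.
\newblock MAJORITY-3SAT (and related problems) in polynomial time, 2021.
\newblock arXiv:2107.02748.

\bibitem{BP}
A.~Bloch and G.~P\'olya.
\newblock On the roots of certain algebraic equations.
\newblock {\em Proceedings of the London Mathematical Society}, 33:102--114, 1932.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os.
\newblock Littlewood-type problems on $[0,1]$.
\newblock {\em Proceedings of the London Mathematical Society}, 79:22--46, 1999.

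\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On a lemma of Littlewood and Offord.
\newblock {\em Bulletin of the American Mathematical Society}, 51:898--902, 1945.

\bibitem{GJ}
C.~Groenland and T.~Johnston.
\newblock Intersection sizes of linear subspaces with the hypercube, 2018.
\newblock arXiv:1810.02729.

\bibitem{KN}
B.~Kov\'acs and Z.~L. Nagy.
\newblock Cardinalities of the total number of independent sets, 2025.
\newblock arXiv:2505.24794.

\bibitem{MW}
N.~Melo and A.~Winter.
\newblock Intersection patterns of linear subspaces with the hypercube, 2017.
\newblock arXiv:1712.01763.

\bibitem{NPS}
M.~Neve, A.~Pokrovskiy and A.~Shapiro.
\newblock Range of clique counts in graphs, 2026.
\newblock arXiv:2609.21739.

\end{thebibliography}
\end{document}
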